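\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nop}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[A short proof of the quantitative de Jong theorem]{A short proof of the infinite quantitative de Jong theorem}
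\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wasserstein and Berry--Esseen bounds in de Jong's central limit theorem for degenerate $U$-statistics of finitely or infinitely many independent random variables. The combinatorial analysis of fourth moments in earlier proofs is replaced by the expansion of one sum of squares. The additional estimate needed for the Kolmogorov distance follows from one application of the Stroock--Varopoulos inequality. The resulting constants are explicit and smaller than the previous ones.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Overview}
A theorem of de Jong \cite{dJ90} states that normalized degenerate $U$-statistics of a fixed order are asymptotically normal if their fourth moments tend to $3$ and their maximal influences tend to $0$. For finitely many underlying variables, D\"obler and Peccati \cite{DP17} proved a corresponding bound on the Wasserstein distance. D\"obler \cite{Do23b} added a bound of the same order on the Kolmogorov distance, using estimates from \cite{DP17} and a theorem of Shao and Zhang \cite{SZ19}. In \cite[Theorem 1.1]{Do24} (see also \cite[Theorem 3.1]{Do26}) he extended both bounds to infinite sequences, by applying the two finite results to a martingale approximation.

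This note proves the theorem of \cite{Do24} from the beginning. We assume only the Hoeffding decomposition, martingale convergence and the textbook bounds on the solution of Stein's equation. Like \cite{DP17,Do23b}, we use Stein's method and resample one coordinate at a time. The simplification lies in the two laborious steps of those papers.
\begin{enumerate}[1)]
\item One needs a lower bound on the top-order Hoeffding part of the squared statistic. In \cite{DP17} it rests on de Jong's analysis of quadruples of index sets, followed by an estimate over all their intersection patterns. We obtain it by expanding a single sum of squares, and no classification of patterns is needed (Lemma \ref{top}).
\item For the Kolmogorov distance one must also control a sum of signed squares of increments. In \cite{Do23b} this takes a covariance identity for doubly resampled variables, a Taylor estimate and two further moment bounds. We replace these by two uses of the Cauchy--Schwarz inequality (Lemma \ref{signed}).
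\end{enumerate}
Both distances are then read off from the same identity. They are defined by
\[
d_\W(F,Z):=\sup_{h\in\Lip(1)}\bigl|\E[h(F)]-\E[h(Z)]\bigr|,\qquad
d_\K(F,Z):=\sup_{z\in\R}\bigl|\Prob(F\leq z)-\Prob(Z\leq z)\bigr|,
\]
where $\Lip(1)$ is the set of $1$-Lipschitz functions on $\R$. Throughout, $Z$ is standard normal.

\subsection{The infinite quantitative de Jong theorem}\label{result}
Let $\X=(X_k)_k$ be a finite or infinite sequence of independent random variables with values in arbitrary measurable spaces, and put $\F_M:=\sigma(X_k,\,k\in M)$. Every square-integrable function $G$ of $\X$ has a unique \textit{Hoeffding decomposition} $G=\sum_M G_M$, an orthogonal series in $L^2$ indexed by finite sets $M$. Here $G_M$ is $\F_M$-measurable, and $\E[G_M\,|\,\F_A]=0$ unless $M\subseteq A$. Since $G_M=\sum_{A\subseteq M}(-1)^{|M\setminus A|}\E[G\,|\,\F_A]$, the components of $G$ lie in $L^4$ if $G$ does.

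We call $F$ a \textit{degenerate $U$-statistic of order $p$} if $F_M=0$ whenever $|M|\neq p$. No symmetry is assumed. The \textit{influences} and the \textit{maximal influence} of $F$ are
\[
\Inf_k(F):=\sum_{M\ni k}\E[F_M^2]\qquad\text{and}\qquad \rho(F)^2:=\sup_k\Inf_k(F).
\]

\begin{theorem}[Infinite quantitative de Jong CLT]\label{main}
Let $p\in\N$ and let $F\in L^4$ be a degenerate $U$-statistic of order $p$ based on $\X$, with $\E[F^2]=1$. Put
\[
\kappa_p:=p+p\binom{2p-2}{p-1}\qquad\text{and}\qquad
\eps=\eps(F):=\bigl|\E[F^4]-3\bigr|+\kappa_p\,\rho(F)^2 .
\]
Then
\begin{equation}\label{bounds}
d_\W(F,Z)\leq\biggl(\sqrt{\frac2\pi}+\sqrt{\frac32}\biggr)\sqrt{\eps}
\qquad\text{and}\qquad
d_\K(F,Z)\leq3\sqrt{\eps}.
\end{equation}
\end{theorem}

Since $\sqrt\eps\leq\sqrt{|\E[F^4]-3|}+\sqrt{\kappa_p}\,\rho(F)$ and $\sqrt{3/2}<4/3<2\sqrt2/\sqrt3$, this contains the theorem in its original form.

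\begin{cor}[Theorem 1.1 of \cite{Do24}]\label{original}
Under the same assumptions,
\begin{align*}
d_\W(F,Z)&\leq\biggl(\sqrt{\frac2\pi}+\frac43\biggr)\sqrt{\bigl|\E[F^4]-3\bigr|}
+\sqrt{\kappa_p}\biggl(\sqrt{\frac2\pi}+\frac{2\sqrt2}{\sqrt3}\biggr)\rho(F),\\
d_\K(F,Z)&\leq11.9\sqrt{\bigl|\E[F^4]-3\bigr|}+\bigl(3.5+10.8\sqrt{\kappa_p}\bigr)\rho(F).
\end{align*}
\end{cor}

\begin{remark}
\begin{enumerate}[(a)]
\item In \cite{Do24}, $\kappa_p$ denotes an implicitly defined constant from \cite{DP17} that depends only on $p$. Ours is no larger, see Remark \ref{toprem} (b). We do not claim that its growth in $p$ is optimal.
\item Finite sequences are covered, so the proof also gives the finite bounds of \cite{DP17,Do23b} and de Jong's original theorem.
\end{enumerate}
\end{remark}

Section \ref{estimates} contains three estimates for finite sequences, followed by remarks on their origins. In Section \ref{normal} we combine them with Stein's method and pass to infinite sequences.

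\section{Hoeffding decompositions and resampling}\label{estimates}

\subsection{Setup and notation}
In this section $\X=(X_1,\dotsc,X_n)$ is finite, $F$ is as in Theorem \ref{main}, and $I,J,K,L$ range over the $p$-element subsets of $[n]:=\{1,\dotsc,n\}$.

Let $\X'$ be an independent copy of $\X$. For a square-integrable function $G$ of $\X$, let $G^{(k)}$ be the result of replacing $X_k$ by $X_k'$, and put $\Delta_kG:=G-G^{(k)}$. Then $\E[\Delta_kG\,|\,\X]=\sum_{M\ni k}G_M$, so that
\begin{equation}\label{number}
\Nop G:=\sum_{k}\E[\Delta_kG\,|\,\X]=\sum_M|M|\,G_M .
\end{equation}
In particular $\Nop F=pF$. The \textit{$k$-th swap}, which exchanges $X_k$ and $X_k'$, preserves the law of $(\X,\X')$ and changes the sign of $\Delta_kG$. Hence, if $G\in L^r$ and $H\in L^s$ are functions of $\X$ and $1/r+1/s=1$, then
\begin{equation}\label{ibp}
\E[H\,\Nop G]=\frac12\sum_k\E[\Delta_kG\,\Delta_kH].
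\end{equation}

\subsection{The top-order part of the square}
Consider $F^2=\sum_{I,J}F_IF_J$. If $I\cap J=\emptyset$, then $F_IF_J$ is centered in each variable indexed by $I\cup J$, so its only Hoeffding component belongs to $I\cup J$. Every other product depends on fewer than $2p$ variables. Thus we have an orthogonal decomposition
\begin{equation}\label{square}
F^2=1+\sum_{q=1}^{2p-1}Y_q+V,\qquad V:=\sum_{I\cap J=\emptyset}F_IF_J,
\end{equation}
where $Y_q$ is degenerate of order $q$ and $V$ is degenerate of order $2p$.

\begin{lemma}\label{top}
We have $\E[V^2]\geq2-\kappa_p\,\rho(F)^2$.
\end{lemma}

\begin{proof}
Write $\sigma_I:=\|F_I\|_2$. As $\sum_k\Inf_k(F)=p$,
\[
\beta:=\sum_{I\cap J\neq\emptyset}\sigma_I^2\sigma_J^2\leq\sum_k\Inf_k(F)^2\leq p\,\rho(F)^2 .
\]
For sets $I,K$ and vectors $v\in\{-1,0,1\}^n$ define
\[
W_{I,K}:=\E[F_IF_K\,|\,\F_{I\triangle K}],\qquad S_v:=\sum_{\one_I-\one_K=v}W_{I,K}.
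\]
By Cauchy--Schwarz, $W_{I,K}^2\leq\E[F_I^2\,|\,\F_{I\setminus K}]\,\E[F_K^2\,|\,\F_{K\setminus I}]$. The two factors are independent, so $\|W_{I,K}\|_2\leq\sigma_I\sigma_K$.

We have $S_0=\sum_I\sigma_I^2=1$. If $I\cap K=\emptyset$, then $v=\one_I-\one_K$ determines $(I,K)$, so $S_v=F_IF_K$ and $\E[S_v^2]=\sigma_I^2\sigma_K^2$. These values of $v$ together contribute $1-\beta$ to $\sum_v\E[S_v^2]$. Since $\one_I-\one_K=\one_L-\one_J$ is the same equation as $\one_I+\one_J=\one_K+\one_L$, we obtain
\begin{equation}\label{sos}
2-\beta\leq\sum_v\E[S_v^2]=\sum_{\one_I+\one_J=\one_K+\one_L}\E[W_{I,K}W_{L,J}].
\end{equation}
The last sum runs over the quadruples with $I\cap J=K\cap L$ and $I\cup J=K\cup L$.

Suppose that $I\cap J=\emptyset$. Then $I\cap K$ and $L\cap J$ are disjoint, while $I\triangle K=L\triangle J$. Thus $F_IF_K$ and $F_LF_J$ are conditionally independent given $\F_{I\triangle K}$, and the term in \eqref{sos} equals $\E[F_IF_JF_KF_L]$. These terms add up to $\E[V^2]$, because summands of $V$ with different unions are orthogonal.

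Each remaining term is at most $\sigma_I\sigma_J\sigma_K\sigma_L\leq\frac12(\sigma_I^2\sigma_J^2+\sigma_K^2\sigma_L^2)$. A pair $(I,J)$ with $|I\cap J|=r\geq1$ occurs together with $\binom{2p-2r}{p-r}\leq\binom{2p-2}{p-1}$ pairs $(K,L)$, and vice versa. So these terms add up to at most $\binom{2p-2}{p-1}\beta$. Altogether, $2-\beta\leq\E[V^2]+\binom{2p-2}{p-1}\beta$.
\end{proof}

\begin{remark}\label{toprem}
\begin{enumerate}[(a)]
\item Forming squares of conditional expectations is an idea of de Jong \cite{dJ90}; for Gaussian and Rademacher counterparts of the lemma see \cite{NP05,DK19,Zhe26}. In de Jong's argument the error is the sum $\tau$ of $\sigma_I\sigma_J\sigma_K\sigma_L$ over all quadruples in which no index occurs exactly once and some index occurs at least three times. The estimate $\tau\leq C_p\rho(F)^2$ is then proved in \cite{DP17}. The point of \eqref{sos} is that it involves only quadruples with $\one_I+\one_J=\one_K+\one_L$, and these are trivial to count.
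\item The constant used in \cite{DP17} is $C_p+2p$, and ours satisfies $\kappa_p\leq C_p+1$. To see this, take all $\sigma_I$ equal and let $n\to\infty$, so that $\sum_{|I\cap J|=1}\sigma_I^2\sigma_J^2\sim p\,\rho(F)^2$. Each pair with $|I\cap J|=1$ contributes to $\tau$ through $\binom{2p-2}{p-1}$ quadruples of \eqref{sos} and, if $p\geq2$, also through $(I,I,J,J)$. Hence $C_p\geq\kappa_p$ for $p\geq2$, and $C_1\geq1=\kappa_1-1$.
\end{enumerate}
\end{remark}

\subsection{Moment bounds for the increments}
Let $\theta(x):=x|x|$ and define
\[
T:=\frac1{2p}\sum_k\E\bigl[(\Delta_kF)^2\,\big|\,\X\bigr],\qquad
Q:=\frac1{4p}\sum_k\E\bigl[(\Delta_kF)^4\bigr],\qquad
U:=\sum_k\theta(\Delta_kF).
\]

\begin{lemma}\label{moments}
We have $\E[T]=1$, $\E[(T-1)^2]\leq\eps$ and $Q\leq3\eps$.
\end{lemma}

\begin{proof}
By \eqref{square} and Lemma \ref{top},
\[
R:=\sum_{q=1}^{2p-1}\E[Y_q^2]=\E[F^4]-1-\E[V^2]\leq\E[F^4]-3+\kappa_p\,\rho(F)^2\leq\eps .
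\]
From $(\Delta_kF)^2=2F\Delta_kF-\Delta_k(F^2)$ and \eqref{number} we get
\[
T=F^2-\frac1{2p}\Nop(F^2)=1+\sum_{q=1}^{2p-1}\Bigl(1-\frac q{2p}\Bigr)Y_q .
\]
Therefore $\E[T]=1$, $\E[(T-1)^2]\leq R$ and $\E[F^2T]\leq1+R$. Now apply \eqref{ibp} with $G=F$ and $H=F^3$. The identity $(a-b)(a^3-b^3)=\frac32(a^2+b^2)(a-b)^2-\frac12(a-b)^4$ and the $k$-th swaps turn it into $\E[F^4]=3\E[F^2T]-Q$. Hence
\[
Q\leq3R-\bigl(\E[F^4]-3\bigr)\leq2\bigl(\E[F^4]-3\bigr)+3\kappa_p\,\rho(F)^2\leq3\eps .\qedhere
\]
\end{proof}

\begin{lemma}\label{signed}
We have $\E[U^2]\leq16p^2\eps$.
\end{lemma}

\begin{proof}
For $a,b\in\R$, Cauchy--Schwarz gives
\begin{equation}\label{sv}
\bigl(\theta(a)-\theta(b)\bigr)^2=\Bigl(\int_b^a2|t|\,dt\Bigr)^2\leq\frac43(a-b)(a^3-b^3).
\end{equation}
So if $G\in L^4$ is degenerate of order $p$, based on any finite independent sequence, then \eqref{number} and \eqref{ibp} yield
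\begin{equation}\label{energy}
\sum_M|M|\,\E\bigl[(\theta(G)_M)^2\bigr]=\E\bigl[\theta(G)\,\Nop\theta(G)\bigr]
\leq\frac43\,\E[G^3\Nop G]=\frac{4p}3\,\E[G^4].
\end{equation}
Now take Hoeffding decompositions with respect to the $n$ independent pairs $(X_j,X_j')$. Then $\Delta_kF=\sum_{I\ni k}(F_I-F_I^{(k)})$ is degenerate of order $p$, so \eqref{energy} applies to $U_k:=\theta(\Delta_kF)$. The $k$-th swap changes the sign of $U_k$. Thus $U_k$ is centered in the $k$-th pair, and $(U_k)_M=0$ unless $k\in M$. By orthogonality and Cauchy--Schwarz,
\[
\E[U^2]=\sum_M\E\Bigl[\Bigl(\sum_{k\in M}(U_k)_M\Bigr)^2\Bigr]
\leq\sum_k\sum_M|M|\,\E\bigl[(U_k)_M^2\bigr]
\leq\frac{4p}3\sum_k\E\bigl[(\Delta_kF)^4\bigr]=\frac{16p^2}3\,Q .
\]
It remains to use $Q\leq3\eps$.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item Apart from the value of $\kappa_p$, the bounds of Lemma \ref{moments} are those of \cite[Lemmas 2.11 and 2.12]{DP17}. We have followed the spectral approach of \cite{Led12,ACP14}, as adapted to discrete settings in \cite{DP18,DK19,Do23a}, which avoids the product formula used in \cite{DP17}.
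\item That $\Delta_kF$ is again degenerate was observed and used in \cite{Do23b}. Inequality \eqref{sv} is a case of the Stroock--Varopoulos inequality \cite{Str84,Var85}. The first inequality in the last display is the product space form of the usual $L^2$ bound for a divergence; compare \cite{KRT16}.
\end{enumerate}
\end{remark}

\section{Normal approximation}\label{normal}

\subsection{Preparations}
We use the following standard facts \cite[Lemmas 2.3 and 2.4]{CGS11}.

\begin{lemma}\label{stein}
Let $h\in\Lip(1)$, or let $h=\one_{(-\infty,z]}$ with $z\in\R$. There is a Lipschitz function $\psi$, with a version $\psi'$ of its derivative, such that $\psi'(x)-x\psi(x)=h(x)-\E[h(Z)]$ for all $x\in\R$ and the following holds.
\begin{enumerate}[{\normalfont (i)}]
\item If $h\in\Lip(1)$, then $|\psi'|\leq\sqrt{2/\pi}$ and $\psi'$ is $2$-Lipschitz.
\item If $h=\one_{(-\infty,z]}$, then $|\psi'|\leq1$, the function $x\mapsto x\psi(x)$ is increasing, and $|x\psi(x)-y\psi(y)|\leq1$ for all $x,y\in\R$.
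\end{enumerate}
\end{lemma}

The argument below is Stein's exchangeable pairs computation \cite{Ste86}. The use of monotonicity in Step 3 is due to Shao and Zhang \cite{SZ19}, and Step 4 is the approximation used in \cite{Do24}.

\subsection{Proof of Theorem \ref{main}}
In Steps 1--3 the sequence $\X$ is finite.

\smallskip\noindent\textit{Step 1: the basic identity.}
Let $h$ and $\psi$ be as in Lemma \ref{stein}. For $a,b\in\R$ with midpoint $m$, the error of the trapezoidal rule is
\begin{align}
e(a,b)&:=\psi(a)-\psi(b)-\frac{a-b}2\bigl(\psi'(a)+\psi'(b)\bigr)\notag\\
&\phantom{:}=\int_b^m\bigl(\psi'(t)-\psi'(b)\bigr)dt+\int_m^a\bigl(\psi'(t)-\psi'(a)\bigr)dt.\label{trap}
\end{align}
By \eqref{ibp} with $G=F$ and $H=\psi(F)$, and by the swaps,
\[
\E[F\psi(F)]=\frac1{2p}\sum_k\E\bigl[\Delta_kF\,\Delta_k\psi(F)\bigr]=\E[T\psi'(F)]+B,
\quad B:=\frac1{2p}\sum_k\E\bigl[\Delta_kF\,e(F,F^{(k)})\bigr].
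\]
Stein's equation and Lemma \ref{moments} now give
\begin{equation}\label{basic}
\bigl|\E[h(F)]-\E[h(Z)]\bigr|=\bigl|\E[(1-T)\psi'(F)]-B\bigr|\leq\sqrt\eps\,\sup|\psi'|+|B|.
\end{equation}

\smallskip\noindent\textit{Step 2: the Wasserstein distance.}
Let $h\in\Lip(1)$. Then $|e(a,b)|\leq\frac12(a-b)^2$ by \eqref{trap} and Lemma \ref{stein} (i). As $\sum_k\E[(\Delta_kF)^2]=2p\,\E[T]=2p$, Cauchy--Schwarz and Lemma \ref{moments} yield
\[
|B|\leq\frac1{4p}\sum_k\E\bigl[|\Delta_kF|^3\bigr]\leq\frac1{4p}\sqrt{2p\cdot4pQ}\leq\sqrt{\frac{3\eps}2}.
\]
With \eqref{basic}, this is the first bound in \eqref{bounds}.

\smallskip\noindent\textit{Step 3: the Kolmogorov distance.}
Let $h=\one_{(-\infty,z]}$ and $\chi(x):=x\psi(x)-h(x)+c$. By Lemma \ref{stein} (ii), $\chi$ is increasing and we may choose the constant $c$ so that $|\chi|\leq1$. Since $x\psi(x)$ and $-h(x)$ are both nondecreasing, Stein's equation shows that $|\psi'(s)-\psi'(t)|\leq|\chi(s)-\chi(t)|$ for all $s,t$. Hence, by \eqref{trap},
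\[
|e(a,b)|\leq\frac{|a-b|}2\bigl(|\chi(m)-\chi(b)|+|\chi(a)-\chi(m)|\bigr)=\frac{a-b}2\bigl(\chi(a)-\chi(b)\bigr).
\]
Using the swaps and Lemma \ref{signed}, we conclude that
\[
|B|\leq\frac1{4p}\sum_k\E\bigl[\theta(\Delta_kF)\,\Delta_k\chi(F)\bigr]
=\frac1{2p}\,\E[U\chi(F)]\leq\frac{\|U\|_2}{2p}\leq2\sqrt\eps .
\]
With \eqref{basic}, this is the second bound in \eqref{bounds}.

\smallskip\noindent\textit{Step 4: infinite sequences.}
The martingale $F_n:=\E[F\,|\,\F_{[n]}]=\sum_{I\subseteq[n]}F_I$ converges to $F$ in $L^4$, and $\rho(F_n)\leq\rho(F)$. For large $n$, Steps 1--3 apply to $G_n:=F_n/\|F_n\|_2$. Moreover $G_n\to F$ in $L^4$ and $\limsup_n\eps(G_n)\leq\eps(F)$. The Wasserstein bound passes to the limit because $d_\W(F,Z)\leq\|F-G_n\|_1+d_\W(G_n,Z)$. Convergence in distribution gives $|\Prob(F\leq z)-\Prob(Z\leq z)|\leq3\sqrt{\eps(F)}$ whenever $\Prob(F=z)=0$. Such points $z$ are dense, so by right-continuity the inequality holds for all $z\in\R$. \qed

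\end{document}
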